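\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\tp}[1]{{}^t\!#1}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{On the doubling method for vector valued Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We give a short proof of the theorem of Bouganis and Mercuri on the poles of the standard $L$-function of a vector valued Siegel cusp form, with a necessary correction to its gamma factor. The weight may be integral or half-integral, and all Euler factors are present. One matrix identity handles the doubling integral at every place. Their restriction on the weight and their extra possible poles disappear. We also obtain their non-vanishing theorems without the auxiliary hypotheses.

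\section{Introduction}

Two integrals represent the standard $L$-function of a Siegel cusp form of degree $n$. One involves a theta series and goes back to Andrianov and Kalinin \cite{AK}. The other is the doubling integral of Garrett \cite{Ga}, B\"ocherer \cite{B}, and Piatetski-Shapiro and Rallis \cite{PR1}. For scalar weights, Shimura used the first to locate the poles \cite{Sh94} and to prove non-vanishing for $\Re s>\frac{3n}2+1$ \cite{Sh96}.

Bouganis and Mercuri \cite[Theorem 5.2]{BM} extended the description of the poles to those vector weights which are carried by pluriharmonic polynomials on $n\times n$ matrices. They use the Kashiwara--Vergne classification, vector valued theta series, an operator valued gamma integral, a lemma of Weissauer, and an Andrianov--Kalinin identity with ramified Siegel series. The level of the theta series produces extra possible poles. Their non-vanishing results \cite[Theorems 5.4 and 5.6]{BM} also need matrix Gauss sums, a list of cusps, and hypotheses on $n$ and on the form.

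Doubling has had two drawbacks for this problem. First, Shimura's treatment of the bad Euler factors \cite{Sh95} puts a condition on the form at the level, as is pointed out in \cite[Remark 5.3]{BM}; see \cite{J} for other classical groups. Secondly, for vector weights the real integral is hard. At full level it has been studied by means of pluriharmonic differential operators \cite{T,Ko,I}, and for discrete series by representation theory \cite{PSS,L2}.

Our aim is to remove both drawbacks. We write $g\in\Sp_n$ as an upper unipotent, a block diagonal and a lower unipotent matrix, with parameters $b,a,c$. The doubling kernel is then a function of $\mat{-b}{a}{\tp a}{c}$. At a bad prime, the characteristic function of a lattice gives exactly the Hecke series. At the real place we differentiate in $a$, without asking the operator to preserve automorphy. We may test the kernel on constant functions in place of the cusp form, and the vector weight then costs one differentiation under an integral sign.

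For the poles we quote the two theorems of Shimura which \cite{BM} also quotes, on the formal Hecke series and on scalar Eisenstein series. We add the unfolding of \cite{PR1} and an integral of Hua. None of these involves the vector weight. Sections supported on the big cell are familiar from \cite{BS,L1}, and differentiation in the off-diagonal block from \cite{T,I}. The argument at level one follows an idea of Kudla and Rallis \cite{KR}. The non-vanishing proof is Shimura's Cauchy--Schwarz argument \cite{Sh96}, applied to a Fourier coefficient of the Hecke series as in \cite{PR2,Sh94}. What we add to it is that a scalar theta series suffices for every weight.

The statement of \cite[Theorem 5.2]{BM} is false as printed, because of its gamma factor and of a case distinction for odd $n$. We prove the corrected statement in a stronger form. Section 6 gives counterexamples and a full comparison.

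\section{Vector Valued Siegel Modular Forms}

This section recalls the setting of \cite{Sh00,BM}. Let $G=\Sp_n$ act on the Siegel space $\mathbb H_n$, let $S$ be the space of symmetric $n\times n$ matrices, and put $\mu(g,z)=c_gz+d_g$. Let $e_\A=\prod e_v$ be the character of $\A/\Q$ with $e_\infty(x)=e(x)=e^{2\pi ix}$. Vertical bars denote absolute values, and $d^\times$ denotes an invariant measure. The letter $C$ stands for non-zero constants independent of $s$. Put
\[
u(b)=\mat1b01,\quad m(a)=\mat a00{\tp a^{-1}},\quad
\mat abcd^\natural=\mat dcba,\quad \bar u(c)=u(c)^\natural .
\]
Almost every $g\in G_v$ has the form
\begin{equation}\label{coord}
g=u(b)m(a)\bar u(c),\qquad\text{and}\qquad dg=C|\det a|^{-n-1}db\,d^\times a\,dc .
\end{equation}

Fix $k\in\frac12\Z$ with $k\ge\frac n2$. If $k\in\Z$, put $j^k(g,z)=\det\mu(g,z)^k$. If $k\notin\Z$, the following conventions make all our formulas valid as written.
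\begin{itemize}
\item $G_v$ and $G_\A$ are Weil's metaplectic extensions by the unit circle, acting on functions of a row vector $x$. Forms and sections are genuine. Our integrands descend to the linear group, over which we integrate.
\item $u(b)$ and $m(a)$ send $\phi(x)$ to $e_v(xb\,\tp x/2)\phi(x)$ and $|\det a|^{1/2}\phi(xa)$. The map $\natural$ is conjugation by the composite of the Fourier transform and complex conjugation.
\item $G_\Q$ is lifted so as to fix the theta distribution. Compact groups at $p$ are lifted so as to fix the characteristic function of $\Z_p^n$.
\item $j^k(g,z)=h(g,z)\det\mu(g,z)^{[k]}$, where $g$ sends $e(xz\,\tp x/2)$ to $h(g,z)^{-1}e(x(gz)\tp x/2)$.
\end{itemize}
In both cases $j^k(m(a),z)^{-1}=\sgn(\det a)^{[k]}|\det a|^k$.

Let $(\rho,V)$ be any irreducible polynomial representation of $\GL_n(\C)$, with highest weight $\ell_1\ge\dots\ge\ell_n\ge0$ and degree $\ell=\sum\ell_q$. Give $V$ a $U(n)$-invariant inner product and a basis. The action of weight $\rho_k=\det^k\otimes\rho$ is
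\[
(F|g)(z)=j^k(g,z)^{-1}\rho(\mu(g,z))^{-1}F(gz).
\]

Let $\f b$ be a fractional and $\f c$ an integral ideal, with $\f b^{-1},\f{bc}\subset2\Z$ if $k\notin\Z$. Let $D_p$ be the group of $g$ with $a_g,d_g$ integral, $b_g\in M_n(\f b_p^{-1})$ and $c_g\in M_n((\f{bc})_p)$, and give it volume $1$. We may assume $\f b_p=\Z_p$ for $p\nmid\f c$: this is automatic if $k\notin\Z$, and otherwise we rescale $z$. Let $\psi$ be a Hecke character of finite order whose conductor divides $\f c$, and put $\psi_{\f c}=\prod_{p|\f c}\psi_p$.

Throughout, $f(z)=\sum_{T>0}c_f(T)e(\tr Tz)$ is a non-zero cusp form of weight $\rho_k$, level $(\f b,\f c)$ and character $\psi$. Its adelization on $G_\Q\backslash G_\A$ satisfies
\[
f_\A(g)=(f|g)(i)\quad(g\in G_\infty),\qquad
f_\A(xw)=\psi_{\f c}(\det d_w)f_\A(x)\quad(w\in\textstyle\prod D_p).
\]
Put $B_p=M_n(\Z_p)\cap\GL_n(\Q_p)$. The operator $T(p^r)$ sends $f_\A(x)$ to $\int\psi_{\f c}(\det d_g)^{-1}f_\A(xg)\,dg$, taken over the union of the $D_pm(a)D_p$ with $a\in B_p$ and $|\det a|=p^{-r}$. We assume that $f$ is an eigenform, with eigenvalues $\lambda(p^r)$.

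Let $\chi$ be a Hecke character of finite order and conductor $\f f$, and put $\eta=\psi\chi$. Unless otherwise stated, $\eta_\infty=\sgn^{[k]}$. Put $t_p=\psi'(p)\chi^*(p)p^{-s}$ as in \cite{BM}. Thus $t_p=0$ if $p|\f f$, and otherwise $t_p$ is $\chi_p(p)p^{-s}$ or $\eta_p(p)p^{-s}$ according as $p|\f c$ or not. Set
\[
\f T_p(s)=\sum_{r\ge0}\lambda(p^r)t_p^r,\qquad
\Lambda_N(s)=\begin{cases}
L_N(s,\eta)\prod_{q=1}^nL_N(2s-2q,\eta^2)&k\in\Z,\\
\prod_{q=1}^nL_N(2s-2q+1,\eta^2)&k\notin\Z,
\end{cases}
\]
where $L_N$ omits the primes dividing $N$. The standard $L$-function is $L_\psi(s,f,\chi)=\prod_pL_p(t_p)^{-1}$, where $L_p$ is the Satake polynomial. It has degree $2n+1$ or $2n$ for $p\nmid\f c$, according as $k\in\Z$ or not, and degree at most $n$ for $p|\f c$. Shimura's formal identity in the Hecke algebra \cite[\S\S19--21]{Sh00} says that
\begin{equation}\label{hecke}
L_\psi(s,f,\chi)=\Lambda_{\f{cf}}(s)\prod_p\f T_p(s),
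\end{equation}
prime by prime.

Finally we define the gamma factors. Write $(x)_r=x(x+1)\cdots(x+r-1)$ and $\Gamma_r(x)=\pi^{r(r-1)/4}\prod_{q=0}^{r-1}\Gamma(x-\frac q2)$. Put
\[
(\sigma)_\rho=\prod_{q=1}^n(\sigma-q+1)_{\ell_q},\qquad
\Gamma_\rho(s)=(s+k-n-1)_\rho\,\Gamma_n\big(\tfrac{s+k-n-1}2\big),
\]
and, as in \cite{BM},
\[
\Gamma^{k,n}(\tfrac s2)=\begin{cases}
\Gamma_n(\frac{s+k-n}2)&n<k\notin\Z,\\[2pt]
\Gamma(\frac{s+k}2-[\frac{k+n}2])\,\Gamma_n(\frac{s+k-n}2)&n<k\in\Z,\\[2pt]
\Gamma_{2k-n+1}(\frac{s+k-n}2)\prod_{j\in k+\Z,\ k<j\le n}\Gamma(s-j)&k\le n.
\end{cases}
\]

\section{Eisenstein Series}

Here we state what we need about Eisenstein series and prove the matrix identity. Let $H=\Sp_{2n}$, with the same notation and conventions as for $G$, and let $P$ be its Siegel parabolic. Put $J=\mat0{-1}10\in H$, lifted as a Fourier transform if $k\notin\Z$. A \emph{section} is a smooth function on $H_v$ or $H_\A$, depending on $s$, with
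\[
\Phi(u(R)m(A)h)=\eta(\det A)|\det A|^s\Phi(h).
\]
We write $\varphi(R)=\Phi(Ju(R))$ and $E(h,\Phi)=\sum_{\gamma\in P_\Q\backslash H_\Q}\Phi(\gamma h)$. For $p\nmid\f{cf}$ let $\Phi_p^0$ be the section equal to $1$ on $H(\Z_p)$, and let
\[
\Phi_\infty^0(h)=j^k(h,i)^{-1}|\det\mu(h,i)|^{k-s}.
\]
For $0<N\in\f{cf}$, call $\Phi=\prod\Phi_v$ \emph{admissible of level $N$} if the following hold.
\begin{itemize}
\item $\Phi_p=\Phi_p^0$ for $p\nmid N$.
\item For $p|N$, $\Phi_p$ is entire in $s$ and right invariant under a congruence subgroup independent of $s$.
\item $\Phi_\infty=X\Phi^0_\infty$, with $X$ in the enveloping algebra and independent of $s$.
\end{itemize}
Any locally constant $\varphi_p$ of compact support gives such a $\Phi_p$ for $p|N$, on extending by zero outside the big cell.

Let $\Pi$ be empty if $\eta^2\ne1$. If $\eta^2=1$, put
\[
\Pi=\begin{cases}
\{n+1\}&k>n,\ k-n\in2\Z,\\
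\emptyset&k>n,\ k-n\notin2\Z,\\
\{s\in k+\Z: n+1\le s\le2n+1-k\}&k\le n.
\end{cases}
\]

\begin{thm}[Shimura]\label{eis}
If $\Phi$ is admissible of level $N$, then
\[
\mathcal E(h,\Phi)=\Gamma_n(\tfrac{s+k}2)\Gamma^{k,n}(\tfrac s2)\Lambda_N(s)E(h,\Phi)
\]
is meromorphic on $\C$ with at most simple poles. They lie in $\Pi$ if $N>1$, and in $\Pi\cup\{0,1,\dots,n\}$ if $N=1$.
\end{thm}

\begin{proof}
Suppose that $X=1$ and that, for $p|N$, $\Phi_p$ is supported on $P\bar u(S((\f bN)_p))$ and equals $1$ on the second factor. This case is \cite[Theorem 7.3]{Sh94}, or \cite[Theorem 16.11]{Sh00}, in degree $2n$ at the point $s/2$. We have split the gamma factor given there by $\Gamma_{n+r}(x)=C\,\Gamma_n(x)\Gamma_r(x-\frac n2)$.

In general, replace $N$ by a high power, which leaves $\Lambda_N$ unchanged. Finitely many $H(\Z_p)$-translates of the support above partition $P\backslash H_p$. On each, $\Phi_p$ is an entire multiple of the corresponding translate of Shimura's section. Right translation and differentiation create no poles and do not raise their order.
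\end{proof}

Once its poles are cleared, $\mathcal E$ has moderate growth locally uniformly in $s$ \cite[IV.1]{MW}. So the theorem applies also to its integrals against cusp forms.

Let $\iota(g_1,g_2)$ be the image of $(g_1,g_2^\natural)$ under the usual map $G\times G\to H$, which is the tensor product of operators if $k\notin\Z$. Put $\delta=Ju\mat0110$. Its last $2n$ rows span the Lagrangian $\{((x,y),(y,x))\}$, which is fixed by $\iota(g,g)$. As $\Sp_n(\Q_v)$ has no non-trivial characters,
\begin{equation}\label{inv}
\Phi(\delta\iota(g_1,g_2))=K(g_1^{-1}g_2),\qquad\text{where }K(g)=\Phi(\delta\iota(1,g)).
\end{equation}
We call $K$ the \emph{kernel} of $\Phi$. The basic identity of \cite{PR1} states that, for large $\Re s$,
\begin{equation}\label{basic}
\int_{G_\Q\backslash G_\A}E(\iota(x,g),\Phi)f_\A(g)\,dg=\int_{G_\A}K(g)f_\A(xg)\,dg .
\end{equation}
We recall the reason, which applies equally to the cover. The set $P_\Q\backslash H_\Q$ consists of the Lagrangians in $\Q^{2n}\oplus\Q^{2n}$. The graphs among them are represented once each by $\delta\iota(1,\gamma)$ with $\gamma\in G_\Q$, and they unfold to the right-hand side. Any other Lagrangian meets the second summand in a non-zero isotropic subspace. Its term is left invariant in $g$ under the adelic unipotent radical of the stabilizer of that subspace. Its orbit therefore contributes zero, since $f$ is cuspidal.

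\begin{lem}\label{key}
At every place,
\[
K\big(u(b)m(a)\bar u(c)\big)=\eta(\det a)|\det a|^s\,\varphi\begin{pmatrix}-b&a\\ \tp a&c\end{pmatrix}.
\]
\end{lem}

\begin{proof}
With $A=\diag(a,1)$ we have
\[
\delta\,\iota\big(m(a)^{-1}u(-b),\bar u(c)\big)
=Ju\mat0110m(A)^{-1}u\mat{-b}00c
=m(\tp A)Ju\mat{-b}a{\tp a}c .
\]
Now apply $\Phi$ and use \eqref{inv}.
\end{proof}

\section{Doubling Integral Representation}

We now evaluate the right-hand side of \eqref{basic} by means of Lemma \ref{key}. In the integrals $\Re s$ is large.

\subsection{The finite places}
For $p\nmid\f{cf}$ take $\Phi_p=\Phi_p^0$. For $p|\f{cf}$ take the section on the big cell with
\[
\varphi_p\mat ba{\tp a}c=1_{S(\f b_p^{-1})}(b)\,1_{S((\f{bc})_p)}(c)\cdot
\begin{cases}1_{M_n(\Z_p)}(a)&p\nmid\f f,\\ \chi_p(\det a)^{-1}1_{\GL_n(\Z_p)}(a)&p|\f f.\end{cases}
\]

\begin{lem}\label{finite}
We have $\int_{G_p}K_p(g)f_\A(xg)\,dg=C_p\f T_p(s)f_\A(x)$, where $C_p$ is a positive constant, equal to $1$ for $p\nmid\f f$.
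\end{lem}

\begin{proof}
If $p\nmid\f{cf}$, then $K_p$ is bi-invariant under $D_p$ by \eqref{inv}. For $a\in B_p$, Lemma \ref{key} gives $K_p(m(a))=\eta_p(\det a)|\det a|^s$. The Cartan decomposition finishes this case.

Let $p|\f c$ and $p\nmid\f f$. Put $U=u(S(\f b_p^{-1}))$ and $\bar U=\bar u(S((\f{bc})_p))$. Then $D_p=Um(\GL_n(\Z_p))\bar U$. For $a\in B_p$ we have $m(a)U\subset Um(a)$ and $\bar Um(a)\subset m(a)\bar U$. Hence $D_pm(B_p)D_p=Um(B_p)\bar U$. By Lemma \ref{key}, $K_p$ vanishes almost everywhere off this set, and on it equals $\psi_p(\det d_g)^{-1}\chi_p(\det a)|\det a|^s$. This is the kernel of $\sum_rT(p^r)t_p^r$.

If $p|\f f$, then $\f T_p=1$. Here $K_p$ is supported on an open subset of $D_p$, on which $K_p(g)=\psi_p(\det a)$ and $f_\A(xg)=\psi_p(\det a)^{-1}f_\A(x)$.
\end{proof}

\subsection{The real place}
Let $\partial=(\partial/\partial a_{qr})$. Since $\rho$ is polynomial, $\rho(-\partial)$ is a matrix of differential operators with constant coefficients.

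\begin{lem}\label{cayley}
Let $\phi$ be smooth on $M_n(\R)$, and suppose that it and its derivatives are $O(\det(1+\tp aa)^{-M})$. If $n<\Re\sigma<2M-\ell-n$, then
\[
\int_{\GL_n(\R)}\rho(\tp a)\,\rho(-\partial)\phi(a)\,|\det a|^\sigma d^\times a
=(\sigma)_\rho\int_{\GL_n(\R)}\phi(a)|\det a|^\sigma d^\times a\cdot1_V .
\]
\end{lem}

\begin{proof}
Apply $\rho(-\partial_g)$ at $g=1$ to
\[
\int\phi(ag)|\det a|^\sigma d^\times a=|\det g|^{-\sigma}\int\phi(a)|\det a|^\sigma d^\times a .
\]
The bounds allow differentiation under the integral, and $\partial_g$ acts on $\phi(ag)$ as $\tp a\,\partial$. It remains to see that $\rho(-\partial_g)\det g^{-\sigma}$ equals $(\sigma)_\rho1_V$ at $g=1$. This is a form of Cayley's identity (cf.\ \cite[VII.1]{FK}), and we recall the proof.

Let $\langle\cdot\rangle$ denote the mean over positive Hermitian matrices $h$ with weight $e^{-\tr h}\det h^{\sigma-n}dh$. Near $g=1$ we have $\det g^{-\sigma}=\langle e^{\tr(h-\tp gh)}\rangle$, so the derivative is $\langle\rho(h)\rangle$. This commutes with $U(n)$ and so is a scalar. Write $h=t^*t$ with $t$ upper triangular and $t_{qq}>0$, so that $dh=2^n\prod t_{qq}^{2n-2q+1}dt$. The diagonal coefficient of $\rho(h)$ at a unit highest weight vector is $\prod t_{qq}^{2\ell_q}$. Its mean is $\prod\Gamma(\sigma-q+1+\ell_q)/\Gamma(\sigma-q+1)=(\sigma)_\rho$.
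\end{proof}

The section $\Phi_\infty^0$, whose kernel we call $K^0$, has
\[
\varphi(R)=C\det(R+i)^{-k}|\det(R+i)|^{k-s}.
\]
Right translation by $u(R')$ adds $R'$ to $R$. So applying $\rho(-\partial)$ in the upper right block of $R$ gives a matrix of sections of the form $X\Phi_\infty^0$. Let $K^\rho$ be the matrix of their kernels.

\begin{prop}\label{real}
Each entry of $K^\rho(g)$ is $O(\|g\|^{-\Re s})$, and
\[
\int_{G_\infty}j^k(g,i)^{-1}\rho(\mu(g,i))^{-1}K^\rho(g)\,dg
=C\,2^{-ns}\frac{\Gamma_\rho(s)}{\Gamma_n(\frac{s+k}2)}\,1_V .
\]
\end{prop}

\begin{proof}
Use the coordinates \eqref{coord}, and put $R=\mat{-b}a{\tp a}c$. Let
\[
z=gi=b+a(c-i)^{-1}\,\tp a,\qquad \zeta=(z-i)(z+i)^{-1}.
\]
Then $\det(R+i)=\det(c+i)\det(i-\bar z)$ and
\[
\det(1-\zeta\bar\zeta)=4^n(\det a)^2|\det(c+i)\det(z+i)|^{-2}.
\]
Lemma \ref{key} therefore gives
\begin{equation}\label{scalar}
j^k(g,i)^{-1}K^0(g)=C\,2^{-ns}\det(1-\zeta)^{-k}\det(1-\zeta\bar\zeta)^{(s+k)/2}.
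\end{equation}
The factorization of $\det(R+i)$ holds on the whole vector space of triples $(b,a,c)$, so the choice of branches affects only $C$.

Since $(R\pm i)^{-1}$ is bounded, every derivative of $\varphi$ is $O(|\varphi|)$. Also $|K^0(g)|\ll\det(1-\zeta\bar\zeta)^{\Re s/2}\ll\|g\|^{-\Re s}$. This proves the bound, and with it absolute convergence.

We have $\rho(\mu(g,i))^{-1}=\rho(1+ic)^{-1}\rho(\tp a)$. For fixed $b,c$ we also have $|\det(R+i)|\asymp\det(1+\tp aa)$. Thus the integral over $a$ is that of Lemma \ref{cayley}, with $\sigma=s+k-n-1$ and $M=\Re s$. The whole integral equals
\[
(\sigma)_\rho\int_{G_\infty}j^k(g,i)^{-1}K^0(g)\,\rho(1+ic)^{-1}dg .
\]
Now $(1+ic)^{-1}=\frac12(1+\mu^{-1}\bar\mu)$ with $\mu=\mu(g,i)$. Right translation by $\kappa_\theta=\mat{\cos\theta}{\sin\theta}{-\sin\theta}{\cos\theta}$ fixes \eqref{scalar} and multiplies $\mu^{-1}\bar\mu$ by $e^{2i\theta}$. Averaging over $\theta$ replaces $\rho(1+ic)^{-1}$ by $2^{-\ell}$. Averaging over $\zeta\mapsto e^{i\theta}\zeta$ then replaces $\det(1-\zeta)^{-k}$ by $1$. What remains is Hua's integral \cite[Theorem 2.3.1]{Hua},
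\[
\int_{\tp\zeta=\zeta,\ \zeta\bar\zeta<1}\det(1-\zeta\bar\zeta)^{w-n-1}d\zeta
=C\,\frac{\Gamma_n(w-\frac{n+1}2)}{\Gamma_n(w)},
\]
at $w=\frac{s+k}2$.
\end{proof}

Let $K$ be an entry of $K^\rho$. For holomorphic $F:\mathbb H_n\to V$ with $(F|g)(i)$ of polynomial growth, put
\[
I_K(F,s)=\int_{G_\infty}K(g)(F|g)(i)\,dg .
\]
Each column of the matrix in Proposition \ref{real} is a sum of integrals $I_K(v,s)$ of \emph{constant} functions $v$. The next lemma passes to cusp forms.

\begin{lem}\label{jets}
Let $F\neq0$ be a cusp form of weight $\rho_k$ and any level, and let $v\in V$. There is a finite linear combination $F_v$ of translates $F|x$, with $x\in G_\infty$, such that $I_K(v,s)=I_K(F_v,s)$ for all large $\Re s$.
\end{lem}

\begin{proof}
We first show that $I_K(\cdot,s)$ depends only on the Taylor polynomial at $i$ of some fixed degree $d_0$. Lift $\kappa_\theta$ to a one-parameter group of period $4\pi$. The section $\Phi_\infty^0$ is an eigenvector of $\iota(\kappa_\theta,1)$, with eigenvalue independent of $s$, and the conjugates of $X$ span a finite-dimensional space. By \eqref{inv}, $K(\kappa_\theta^{-1}g)$ is a trigonometric polynomial in $\theta$ whose frequencies are bounded independently of $s$ and $g$. The same then holds for $I_K(F'|\kappa_\theta,s)$, for any $F'$.

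Write $F'(z)=\rho_k(z+i)^{-1}\sum_dQ_d(\zeta)$, with $Q_d$ homogeneous of degree $d$. Then $\kappa_\theta$ multiplies the $d$-th term by $e^{i(2d+w)\theta}$, for a constant $w$. So only the terms with $d\le d_0$ contribute to $I_K(F',s)$, as claimed.

Let $\mathcal V$ be the closure of the span of the $F|x$ under locally uniform convergence. Taylor polynomials of degree $d_0$ form a finite-dimensional space, so $\mathcal V$ and the span have the same image in it. It suffices to show that $v\in\mathcal V$.

Choose $\tau$ with $c_F(\tau)\ne0$. Integrating the $F|u(b)$ against a character shows that $c_F(\tau)e(\tr\tau z)\in\mathcal V$. Apply $m(ta)$, divide by $t^{nk+\ell}$, and let $t\to0^+$. This gives $\rho(\tp a)c_F(\tau)\in\mathcal V$ for all $a\in\GL_n(\R)$. These constants span $V$, because $\rho$ is irreducible.
\end{proof}

\subsection{The global integral}

\begin{prop}\label{global}
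Let $K_{\mathbf h}$ be the kernel, on the finite adelic group $G_{\mathbf h}$, of an admissible section of level $N$. Suppose that
\[
\int_{G_{\mathbf h}}K_{\mathbf h}(g)f_\A(xg)\,dg=\beta(s)(F|x)(i)\qquad(x\in G_\infty),
\]
where $F\ne0$ is a cusp form independent of $s$. Then $\Gamma_\rho(s)\Gamma^{k,n}(\frac s2)\Lambda_N(s)\beta(s)$ is meromorphic on $\C$, with at most the simple poles allowed by Theorem \ref{eis}.
\end{prop}

\begin{proof}
At the real place take the section whose kernel is an entry $K$ of $K^\rho$. By \eqref{basic},
\[
\int_{G_\Q\backslash G_\A}\mathcal E(\iota(x,g),\Phi)f_\A(g)\,dg
=\Gamma_n(\tfrac{s+k}2)\Gamma^{k,n}(\tfrac s2)\Lambda_N(s)\beta(s)\,I_K(F|x,s).
\]
By Lemma \ref{jets} and Proposition \ref{real}, a finite linear combination of the coordinates of the $I_K(F|x,s)$, with constant coefficients, equals $2^{-ns}\Gamma_\rho(s)/\Gamma_n(\frac{s+k}2)$.
\end{proof}

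\section{Poles and Non-vanishing of the Standard $L$-function}

We can now prove the main results. Recall that $f$ is a cuspidal eigenform, that $k\ge\frac n2$, and that $\rho$ is an arbitrary irreducible polynomial representation.

\begin{thm}\label{poles}
Suppose that $(\psi\chi)_\infty(-1)=(-1)^{[k]}$. Then
\[
Z_\psi(s,f,\chi)=\Gamma_\rho(s)\,\Gamma^{k,n}(\tfrac s2)\,L_\psi(s,f,\chi)
\]
is meromorphic on $\C$, and its poles are simple and finite in number.
\begin{enumerate}
\item If $\f{cf}\ne\Z$, they lie in $\Pi$. In particular $Z_\psi$ is entire if $(\psi\chi)^2\ne1$.
\item If $\f{cf}=\Z$, they lie in $\Pi\cup\{j\in\Z:\frac n2\le j\le n\}$. A pole at $\frac n2$ can occur only if $(-1)^{n/2}\det\tau$ is a square whenever $c_f(\tau)\ne0$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{finite}, Proposition \ref{global} applies with $N\Z=\f{cf}$, $F=f$ and $\beta=C\prod\f T_p$. In view of \eqref{hecke}, this proves everything except the exclusion of the integers $0\le j\le\frac n2$ in (2).

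So let $\f{cf}=\Z$, whence $k\in\Z$ and $\eta=1$. Let $c_f(\tau)\ne0$. Suppose either that $0\le 2j<n$, or that $2j=n$ and $(-1)^j\det\tau$ is not a square. Then, for some $p$, the split quadratic space $Y$ of dimension $2j$ over $\Q_p$ does not represent $\tau$. Nor does it represent any element of a small compact open neighbourhood $\Omega$ of $\tau$. Choose a Schwartz function $\phi$ on $S(\Q_p)$ with $\int\phi(b)e_p(\tr bT)\,db=1_\Omega(T)$, and put
\[
\Psi(h)=\int\phi(b)\,\Phi_p^0\big(h\,\iota(u(b),1)\big)\,db .
\]

Let $\omega$ be the Weil representation of $H_p$ on functions on $Y^{2n}$, and let $\phi_0$ be the characteristic function of the standard lattice. At $s=j$ we have $\Phi_p^0(h)=(\omega(h)\phi_0)(0)$, since both sides are sections equal to $1$ on $H(\Z_p)$. The operator $\omega(\iota(u(b),1))$ is multiplication by $e_p(\tr bT)$, where $T$ is the form represented by the first $n$ vectors. As $T\notin\Omega$, the section $\Psi$ vanishes identically at $s=j$. Hence replacing $\Phi_p^0$ by $\Psi/(s-j)$ gives an admissible section of level $p$.

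By \eqref{inv}, the kernel of $\Psi$ is $\int\phi(b)K_p(u(-b)g)\,db$. So Proposition \ref{global} applies with
\[
N=p,\qquad \beta=(s-j)^{-1}\prod_{p'}\f T_{p'},\qquad F=\sum_{T\in\Omega}c_f(T)e(\tr Tz)\ne0 .
\]
Since $j\notin\Pi$, it shows that
\[
Z_\psi(s,f,\chi)\cdot(s-j)^{-1}(1-p^{-s})\prod_{q=1}^n(1-p^{2q-2s})
\]
is holomorphic at $j$. The factor multiplying $Z_\psi$ is finite and non-zero there, so $Z_\psi$ is holomorphic at $j$.
\end{proof}

For non-vanishing we need a mean square bound. Let $[T]$ denote the $\GL_n(\Z)$-class of $T$, and $o(T)$ the order of its stabilizer. For a cusp form $F$ of weight $\rho_k$ put $b_F(T)=\det T^{-k/2}\|\rho(T^{-1/2})c_F(T)\|$.

\begin{lem}\label{mean}
If each element of $m(\GL_n(\Z))$ multiplies $F$ by a scalar, then $\sum_{[T]}o(T)^{-1}b_F(T)^2\det T^{-\epsilon}<\infty$ for every $\epsilon>0$.
\end{lem}

\begin{proof}
The function $\|\rho_k(y^{1/2})F(x+iy)\|$ is bounded. By Parseval, so is
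\[
\sum_T\|\rho_k(y^{1/2})c_F(T)\|^2e^{-4\pi\tr Ty}.
\]
Integrate this against $\det y^\epsilon d^\times y$ over $\{\det y\le M\}$ modulo $\GL_n(\Z)$. The result is finite, since the classes of determinant $1$ have finite volume. Unfold, and keep only $y=T^{-1/2}y'T^{-1/2}$ with $y'$ in a fixed compact neighbourhood of $1$. These $y$ have $\det y\le M$ if $M$ is large, because $\det T$ is bounded below. The class $[T]$ then contributes $\gg o(T)^{-1}b_F(T)^2\det T^{-\epsilon}$.
\end{proof}

\begin{thm}\label{nonzero}
For every $\chi$, of either parity, the Euler product $L_\psi(s,f,\chi)$ converges absolutely and is non-zero for $\Re s>\frac{3n}2+1$. The same holds with any Euler factors removed.
\end{thm}

\begin{proof}
Each factor is the reciprocal of a polynomial in $p^{-s}$, so it suffices to prove absolute convergence of the Dirichlet series. This depends on $\chi$ only through the primes dividing $\f f$. Either the trivial character has the parity required in Theorem \ref{poles}, or the characters of conductors $3$ and $4$ both do. So we may assume that parity.

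Fix $\tau$ with $c_f(\tau)\ne0$, and an even $N\in\f{cf}$ such that $\tau\in\GL_n(\Z_p)$ for $p\nmid N$. Put
\[
W(g)=\int_{S(\Q)\backslash S(\A)}f_\A(u(b)g)e_\A(-\tr\tau b)\,db,
\]
so that $W(1)\ne0$. Over the finite adeles prime to $N$, Lemmas \ref{finite} and \ref{key} and the Iwasawa decomposition give
\[
W(1)\prod_{p\nmid N}\f T_p(s)=\sum_a\eta(\det a)|\det a|^{s-n-1}W(m(a))
\int\varphi\mat{-b}a{\tp a}0e_\A(\tr\tau b)\,db .
\]
Here $a$ is taken modulo $\prod\GL_n(\Z_p)$, and $\varphi$ belongs to $\prod_{p\nmid N}\Phi_p^0$.

The function $\varphi(R)$ is invariant under integral translations, and under $R\mapsto AR\,\tp A$ for $A=\mat1x01$ with $x$ integral. The latter changes $b$ by $x\,\tp a+a\,\tp x$. So the inner integral vanishes unless $2\tau a$, and hence $a$, is integral. In that case it does not depend on $a$. It is then a Dirichlet series dominated by Siegel's series $\sum_{b\in S(\Q)/S(\Z)}[\Z^n+b\Z^n:\Z^n]^{-\Re s}$, which converges for $\Re s>n+1$. The series $\Lambda_N(s)$ also converges absolutely there.

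An integral $a$ is represented by some $\xi\in M_n(\Z)$ of determinant prime to $N$. Put $T=\tp\xi\tau\xi$. Left invariance of $f_\A$ under $m(\xi)$ gives $\|W(m(a))\|\asymp b_f(T)$. Let $r(T)$ count the $\xi\in M_n(\Z)$ of odd determinant with $\tp\xi\tau\xi=T$. For $\Re s=\frac{3n}2+1+2\epsilon$, the remaining sum over $a$ is dominated by
\begin{equation}\label{cs}
\sum_{[T]}o(T)^{-1}\,b_f(T)\cdot r(T)\det T^{-n/4}\cdot\det T^{-\epsilon}.
\end{equation}

Now consider the scalar series
\[
\theta(z)=\sum_{\xi\in M_n(\Z)}\Big(\frac{-4}{\det\xi}\Big)\det\xi\;e(\tr\tp\xi\tau\xi z).
\]
It has weight $\frac n2+1$. Its transforms under $G_\Q$ have the same shape, with the symbol replaced by another Schwartz function of $\xi$ on the finite adeles \cite[\S A3]{Sh00}. The factor $\det\xi$ therefore makes it a cusp form. Since the symbol is odd, all terms belonging to one $T$ are equal, and $b_\theta(T)=C\,r(T)\det T^{-n/4}$. So \eqref{cs} converges by Cauchy--Schwarz and Lemma \ref{mean}, applied to $f$ and to $\theta$.

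By \eqref{hecke}, the part of $L_\psi$ prime to $N$ converges absolutely, and so is non-zero, for $\Re s>\frac{3n}2+1$. In this half-plane the gamma factors have no zeros and $Z_\psi$ has no poles, since $2n+1-k\le\frac{3n}2+1$. Hence $\prod_{p|N}L_p(t_p)^{-1}$ is holomorphic there. Its factors have no zeros, so none has a pole, and their power series converge absolutely too.
\end{proof}

\section{Some Loose Ends}

We close by comparing our statements with those in the November 2018 version of \cite{BM}. As at the start of their Section 5, eigenforms are understood to be cuspidal.

\begin{rem}[The gamma factor]
In place of $\Gamma_\rho(s)$, \cite{BM} has a constant times $\prod_q\Gamma(\frac{s+k-n-q}2+\ell_q)$. The two agree up to a constant when $\ell_1\le1$, but in general the change is needed.

Take $n=2$, $\rho=\mathrm{Sym}^2$, level one, $\chi=1$, and $k$ large and even. Up to an exponential factor, our $Z_\psi$ is the completed $L$-function of \cite{T}, which is symmetric under $s\mapsto5-s$. So it is non-zero at $s=2-k$. The function in \cite{BM} is $C\frac{s+k-1}{s+k-2}Z_\psi$. It has a pole at $2-k$, which their theorem excludes.

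The error is in \cite[Proposition 4.3]{BM}, where the value $v$ at $1$ of a pluriharmonic polynomial is treated as a highest weight vector for the real triangular group. For $\mathrm{Sym}^2$, however, $v$ is a tensor of trace zero. Lemma \ref{cayley} repairs that proposition. Harmonicity gives $\rho(-\partial)e^{-\tr\tp aa}v=2^\ell e^{-\tr\tp aa}\rho(a)v$, and hence
\[
\int_{y>0}\rho(y)v\,e^{-\tr y}\det y^{\sigma/2}d^\times y=2^{-\ell}(\sigma)_\rho\Gamma_n(\tfrac\sigma2)\,v .
\]
With $\sigma=s+k-n-1$, their integral thus yields our $\Gamma_\rho(s)$ as well.
\end{rem}

\begin{rem}[Odd degree]
For $k\le n$, \cite{BM} places the poles at integers or half-integers according as $k-\frac n2\in\Z$ or not. The criterion should be whether $k\in\Z$, which differs for odd $n$. For example, let $n=k=1$, let $f$ be a newform induced from an imaginary quadratic field, and let $\psi\chi$ be the character of that field. There is a pole at $s=2$, while the printed set is empty.
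\end{rem}

\begin{rem}[Recovering the theorems of \cite{BM}]
After these corrections, \cite[Theorem 5.2]{BM} allows three kinds of poles:
\begin{itemize}
\item those in $\Pi$;
\item those of a product $\Lambda_{\f c}/\Lambda_{\f y}$ of Dirichlet Euler factors, where the ideal $\f y$ is built from the levels of $f$ and of the theta series of some $\tau$ with $c_f(\tau)\neq0$;
\item the integers in $[\frac n2,n]$, if $\f y=\Z$ (which forces $k-\frac n2\in\Z$).
\end{itemize}
Theorem \ref{poles} implies this at once, unless $\f{cf}=\Z\ne\f y$. In that case $\Lambda_{\f c}/\Lambda_{\f y}$, which has no zeros, contains $(1-p^{2j-2s})^{-1}$ for each $p|\f y$ and each integer $\frac n2<j\le n$. If $n$ is even and $(-1)^{n/2}\det\tau$ is a square, it also contains $(1-p^{n/2-s})^{-1}$. So every pole that we allow is allowed there. Finally, Theorems \ref{poles} and \ref{nonzero} contain \cite[Theorems 5.4 and 5.6]{BM}.
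\end{rem}

The parity condition on $\chi$ in Theorem \ref{poles} is the same as in \cite{BM}. When $k\ge\frac n2+1$, the other parity is covered by applying the theorem to the pair $(\rho\otimes\det,\,k-1)$, which defines the same weight.

\end{document}
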